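\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\corr}{corr}
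\DeclareMathOperator{\Tay}{Tay}

\title{A frequency-independent bound on renormalised trees\\ of functions of Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kong and Zhao gave a frequency-independent bound on an integral of two trigonometric functions of a singular Gaussian field. We prove such a bound for any number of factors, placed on a subcritical tree and renormalised beyond Wick ordering. It has the exact scaling exponent, loses nothing in the regularisation parameter, and involves the nonlinearities only through Gaussian $L^q$ norms. We assume the usual decay of the derivatives of the covariance, and show that this cannot be dropped. Without it, and without counterterms, we determine exactly for which exponents the two-frequency bound holds. This corrects the range originally stated, and includes the exponents of KPZ and $\Phi^4_3$.
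\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article concerns the moments of integrals
\begin{equation}\label{e:form}
\int \varphi^\lambda(x_o)\prod_{e}K_e(x_{e_-},x_{e_+})\prod_{v}\tT_{(m_v-1)}\Big(f_v\big(\eps^{\frac\alpha2}\Psi_\eps(x_v)\big)\Big)\,dx_v ,
\end{equation}
where $v$ and $e$ run over the vertices and edges of a finite tree with root $o$. The Gaussian field $\Psi_\eps$ is regularised at scale $\eps$, the $K_e$ are singular kernels, $\varphi^\lambda$ is a test function at scale $\lambda$, and $\tT_{(m-1)}$ discards the chaos components of order less than $m$. In the basic example $f_v$ is a sine or cosine of frequency $\theta_v$, and one wants a bound that does not depend on the $\theta_v$.

\subsection{Motivation}

Hairer and Quastel \cite{HQ} proved that, for even polynomials $F$, the solutions of
\[
\partial_th=\partial_x^2h+\eps^{-1}F(\sqrt\eps\,\partial_xh)+\xi_\eps-C_\eps
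\]
converge to a solution of the KPZ equation. Expanding around the linear equation produces the objects \eqref{e:form}, with derivatives of $F$ as the $f_v$. If $F$ is not a polynomial, their chaos expansions are infinite. Hairer and Xu \cite{HX} decomposed $F$ into Fourier modes and obtained bounds that grow polynomially in the frequencies. This growth has to be paid for with derivatives of $F$. Furlan and Gubinelli \cite{FG} treated the $\Phi^4_3$ objects by Malliavin calculus, also at the cost of derivatives.

For one factor, Xu \cite{Xu} removed the dependence on the frequency, and left open the case of products with further chaos components subtracted \cite[Section~1.3]{Xu}. For one factor, an $L^p$ norm of $f$ is in fact enough \cite{NN,CNN}. The closest result to ours is that of Kong and Zhao \cite{KZ} on two factors. Put $X=\eps^{\alpha/2}\Psi_\eps$ and $a=\frac\alpha2(m_1+m_2)$. For a kernel $K_0$ that improves regularity by $\gamma$, let
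\begin{equation}\label{e:A}
\begin{split}
\aA&=\iint\varphi^\lambda(x)K(x,y)\,\tT_{(m_1-1)}f_1(X(x))\;\tT_{(m_2-1)}f_2(X(y))\,dx\,dy,\\
K(x,y)&=K_0(x-y)-\sum_{|j|<\gamma-\alpha m_2/2}\frac{x^j}{j!}D^jK_0(-y).
\end{split}
\end{equation}
Theorem~1.5 of \cite{KZ} (we use the numbering of the arXiv version) asserts that for every $\eta>0$,
\begin{equation}\label{e:KZ}
\|\aA\|_{p}\lesssim\eps^{a-\eta}\lambda^{\gamma-a-\eta}
\end{equation}
uniformly in $\theta_1,\theta_2$. There $f_i(u)$ is $\cos(\theta_iu)$ for even $m_i$ and $\sin(\theta_iu)$ for odd $m_i$, or a fixed $\theta_i$-derivative of these.

This bound is limited to two factors, although KPZ already has objects with three. It includes no renormalisation beyond Wick ordering. It also loses a power of $\eps$, so it does not show that $\eps^{-a}\aA$ stays bounded. Theorem~\ref{thm:main} removes these three limitations, together with the restriction to trigonometric functions.

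General stochastic estimates for trees are known under cumulant bounds \cite{CH,Du} or a spectral gap inequality \cite{LOTT,HS}. The latter method was applied to the KPZ objects with a general nonlinearity in \cite{KWX}. These results do not directly give what is needed here. Our factors are all functions of one long-range field, the counterterms are polynomials in that field, and differentiating a factor with respect to the field produces its frequency.

\subsection{Statement of the main bound}

Let $\fs=(s_1,\dots,s_d)$ be positive integers, $|\fs|=\sum s_i$ and $s_*=\min s_i$. For $x\in\R^d$ and $k\in\N^d$ we write $|x|=\max|x_i|^{1/s_i}$, $|k|=\sum s_ik_i$ and $x/\lambda=(x_i/\lambda^{s_i})_i$. Throughout, $\eps,\lambda\in(0,1]$ and $\alpha\in(0,|\fs|)$. We set $\varphi^\lambda=\lambda^{-|\fs|}\varphi(\cdot/\lambda)$, where $\varphi$ is measurable, supported in the unit ball and bounded by $1$.

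\begin{assumption}\label{as:field}
The field $\Psi=\Psi_\eps$ is measurable, stationary, centred and Gaussian. The covariance $\rho$ of $X=\eps^{\alpha/2}\Psi$ satisfies
\begin{itemize}
\item[(a)] $\rho(0)\ge\Lambda^{-1}$ and $|\rho(x)|\le\Lambda\eps^\alpha(|x|+\eps)^{-\alpha}$;
\item[(b)] $|D^k\rho(x)|\le\Lambda_k\eps^\alpha(|x|+\eps)^{-\alpha-|k|}$ for every $k\in\N^d$.
\end{itemize}
\end{assumption}

\begin{rmk}
In \cite{KZ}, (b) is not assumed, but $\rho$ is required to satisfy a lower bound matching (a) at all points. We need no positivity. Assumption~\ref{as:field} holds for the mollification at scale $\eps$ of any non-zero field whose covariance is homogeneous of degree $-\alpha$ and smooth away from the origin. This covers the fields of KPZ and $\Phi^4_3$, with $\alpha=1$.
\end{rmk}

A \emph{kernel of order} $\gamma>0$ is a function $K$ supported in the unit ball with $|D^kK(x)|\lesssim_k|x|^{\gamma-|\fs|-|k|}$ for all $k$. A function is \emph{tame} if it is smooth and its derivatives of all orders grow at most polynomially.

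Let $\tau$ be a tree with $N$ vertices and root $o$. An edge $e$ joins a parent $e_-$ to a child $e_+$, and carries a kernel $K_e$ of order $\gamma_e$. A vertex $v$ carries the field
\[
\xi_v=\eps^{-a_v}\,\tT_{(m_v-1)}f_v(X),\qquad m_v\in\{0,1,2,\dots\},\quad 0\le a_v\le\tfrac{\alpha m_v}2,
\]
with $f_v$ tame. The main case is $a_v=\alpha m_v/2$.

A subtree $\sigma$ is a non-empty connected set of vertices. It has $N_\sigma$ vertices, a root $o_\sigma$, an edge set $E_\sigma$, and homogeneity
\[
|\sigma|=\sum_{e\in E_\sigma}\gamma_e-\sum_{v\in\sigma}a_v .
\]
Let $\partial\sigma$ be the set of edges with $e_-\in\sigma$ and $e_+\notin\sigma$. Let $\tau_e$ consist of $e_+$ and all its descendants.

\begin{assumption}\label{as:tree}
Every subtree satisfies $|\sigma|>-|\fs|/2$. Moreover, $|\sigma|+\gamma_e>0$ whenever $e\in\partial\sigma$ and $e_-\ne o_\sigma$.
\end{assumption}

\begin{rmk}
The first condition excludes a blow-up of the variance, and the second is a form of subcriticality. For $N=2$ and $a_v=\alpha m_v/2$ they read $\alpha m_i<|\fs|$ and $\alpha(m_1+m_2)<|\fs|+2\gamma$. These are the scaling conditions of \cite{KZ}, whose further condition $\gamma\le|\fs|/2$ is not needed. Equality in the last inequality is allowed in \cite{KZ}. It is reached by lowering $a_o$ by $\eta$, which costs $\eps^{-\eta}$ as in \eqref{e:KZ}.

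For a limiting nonlinearity of degree $m$, one has $\gamma_e=\gamma$, and $m_v$ is $m$ minus the number of children of $v$. Then
$|\sigma|=(N_\sigma-1)\big(\gamma-\frac\alpha2(m-1)\big)-\frac\alpha2(m-\#\partial\sigma)$.
So all such trees are covered when $\alpha m<|\fs|$ and $\gamma>\frac\alpha2(m-1)$, in particular for KPZ ($m=2$, $\gamma=1$) and $\Phi^4_3$ ($m=3$, $\gamma=2$).
\end{rmk}

We now describe the renormalisation. For an unordered, possibly empty list $\bj=(j_1,\dots,j_n)$ in $\N^d$, set
\[
W_\bj=D^{j_1}\Psi\diamond\dots\diamond D^{j_n}\Psi,\qquad[\bj]=\tfrac{n\alpha}2+|j_1|+\dots+|j_n|,
\]
where $\diamond$ is the Wick product. For $N_\sigma\ge2$, let $\iI_\sigma$ be the finite set of pairs $(\bk,\bj)$ with
\[
|\sigma|+|\bk|+[\bj]\le0 .
\]
Here $\bk=(k_v)_{v\in\sigma\setminus\{o_\sigma\}}$ is a family of multi-indices and $|\bk|=\sum|k_v|$. Given constants $c_\sigma^{\bk,\bj}$ and a function $\Phi$ of $(x_v)_{v\in\sigma}$, put
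\[
(C_\sigma\Phi)(x)=\sum_{(\bk,\bj)\in\iI_\sigma}c_\sigma^{\bk,\bj}\,W_\bj(x)\,\frac{D^\bk\Phi(x,\dots,x)}{\bk!}.
\]
For a single vertex put $C_{\{v\}}\Phi=\xi_v\Phi$. In both cases $\scal{C_\sigma,\Phi}=\int C_\sigma\Phi$. The renormalised version of \eqref{e:form} is defined recursively, in the manner of \cite{Br}, by
\begin{equation}\label{e:Pi}
\Pi\tau=\sum_{\sigma\ni o}C_\sigma\Big(\prod_{e\in\partial\sigma}U_e(x_{e_-})\Big),\qquad
U_e=\big(1-\Tay^{\gamma_e+|\tau_e|}\big)(K_e*\Pi\tau_e),
\end{equation}
where $\Tay^\beta u(x)=\sum_{|j|<\beta}D^ju(0)x^j/j!$. If all the constants vanish, $\scal{\Pi\tau,\varphi^\lambda}$ is $\eps^{-\sum a_v}$ times \eqref{e:form}, with kernels recentred as in \eqref{e:A}. For $N=2$ and $a_v=\alpha m_v/2$,
\[
\scal{\Pi\tau,\varphi^\lambda}=\eps^{-a}\aA+\sum_{[\bj]\le a-\gamma}c_\tau^{0,\bj}\scal{W_\bj,\varphi^\lambda}.
\]

The constants are fixed by a condition of BPHZ type \cite{BHZ}. For $\eE\subset E_\sigma$, let $\sigma\setminus\eE$ be the set of components left when the edges in $\eE$ are deleted. Define
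\begin{equation}\label{e:T}
\scal{T_\sigma,\Phi}=\sum_{\eE\subset E_\sigma}\Big\langle\bigotimes_{\varsigma\in\sigma\setminus\eE}C_\varsigma,\;\Phi\prod_{e\in\eE}K_e(x_{e_-}-x_{e_+})\Big\rangle .
\end{equation}
The roots of the components are never differentiated. By Assumption~\ref{as:tree}, only derivatives $D^kK_e$ with $|k|<\gamma_e$ occur. So each term is an absolutely convergent integral over these roots. Taking $\Phi=\prod_v(x_v-x_{o_\sigma})^{k_v}$ and omitting the integration over $x_{o_\sigma}$ gives a stationary field $T_{\sigma,\bk}$.

If a field $G$ is a functional of $\Psi$, we write $G[\Psi+h]$ for the same functional evaluated at $\Psi+h$, with all constants unchanged. Let $\pi_\bj(G)$ be the coefficient of $t_{j_1}\cdots t_{j_n}$ in the Taylor expansion at $t=0$ of
\[
\E\,G[\Psi+h_t](0),\qquad h_t(y)=\sum_jt_jy^j/j! .
\]
Then $\pi_\bj(W_{\bj'})=\mathbf 1_{\bj=\bj'}$. We require
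\begin{equation}\label{e:BPHZ}
\pi_\bj(T_{\sigma,\bk})=0\qquad\text{for all }(\bk,\bj)\in\iI_\sigma .
\end{equation}
The term $\eE=\emptyset$ contributes $c_\sigma^{\bk,\bj}$, and the others involve only smaller subtrees. Hence \eqref{e:BPHZ} determines the constants, and $\Pi\tau$ is multilinear in the $f_v$.

Call $\tau$ \emph{resonant} if $|\sigma|+|\bk|+[\bj]=0$ for some $\sigma$ with $N_\sigma\geq2$ and some $(\bk,\bj)$, or if $\gamma_e+|\tau_e|=|j|$ for some $e$ and $j$. Put $\fl(\lambda)=1+|\log\lambda|$ if $\tau$ is resonant, and $\fl(\lambda)=1$ otherwise. We write $\|\cdot\|_p=(\E|\cdot|^p)^{1/p}$.

\begin{thm}\label{thm:main}
Let Assumptions~\ref{as:field} and~\ref{as:tree} hold, and let $p\ge2$ and $Np<q<\infty$. Then
\begin{equation}\label{e:main}
\|\scal{\Pi\tau,\varphi^\lambda}\|_p\lesssim\lambda^{|\tau|}\,\fl(\lambda)^{N-1}\prod_{v\in\tau}\|f_v(X)\|_q
\end{equation}
and
\begin{equation}\label{e:constants}
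|c_\sigma^{\bk,\bj}|\lesssim\eps^{|\sigma|+|\bk|+[\bj]}\,\fl(\eps)^{N_\sigma-1}\prod_{v\in\sigma}\|f_v(X)\|_q ,
\end{equation}
uniformly in $\eps$, $\lambda$, $\varphi$ and the $f_v$. In particular, if each $f_v(u)$ is $\partial_{\theta_v}^{r_v}\cos(\theta_vu)$ or $\partial_{\theta_v}^{r_v}\sin(\theta_vu)$, both bounds are uniform in $(\theta_v)\in\R^N$.
\end{thm}

By multilinearity and density, $\scal{\Pi\tau,\varphi^\lambda}$ and the bounds extend to all measurable $f_v$ with $\|f_v(X)\|_q<\infty$.

\subsection{Applications to Wick trees and to the two-frequency bound}

At scales above $\eps$, only one coefficient of each nonlinearity matters. Let $\Pi^\diamond\tau$ denote \eqref{e:Pi} for $\xi_v=\Psi^{\diamond m_v}$, and let $b_v$ be the coefficient of $X^{\diamond m_v}$ in $f_v(X)$.

\begin{cor}\label{cor:wick}
In the setting of Theorem~\ref{thm:main} with $a_v=\alpha m_v/2$, for all sufficiently small $\eta>0$,
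\[
\Big\|\Big\langle\Pi\tau-\Big(\prod_vb_v\Big)\Pi^\diamond\tau,\varphi^\lambda\Big\rangle\Big\|_p\lesssim\Big(\frac\eps\lambda\Big)^\eta\lambda^{|\tau|}\,\fl(\lambda)^{N-1}\prod_v\|f_v(X)\|_q .
\]
\end{cor}

We also settle the problem in the setting of \cite{KZ}, where there are no counterterms and Assumption~\ref{as:field}(b) is absent. Set
\[
\gamma_*=\begin{cases}\gamma&\text{if $m_1+m_2$ is even},\\[2pt]
\gamma+\frac\alpha2\min\{1,\gamma/s_*\}&\text{if $m_1+m_2$ is odd}.\end{cases}
\]

\begin{thm}\label{thm:two}
Let $0<\alpha m_1,\alpha m_2<|\fs|$, let $K_0$ be a kernel of order $\gamma>0$, and let $\aA$ be as in \eqref{e:A}.
\begin{itemize}
\item[(i)] Suppose only Assumption~\ref{as:field}(a). If $p\ge2$ and each $f_i$ is a measurable function with the parity of $m_i$, then
\[
\|\aA\|_p\lesssim\lambda^\gamma\Big[\Big(\frac\eps\lambda\Big)^{a}+\Big(\frac\eps\lambda\Big)^{a\wedge\gamma_*}\Big](1+|\log\eps\lambda|)^2\,\|f_1(X)\|_{2p}\|f_2(X)\|_{2p}.
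\]
\item[(ii)] Suppose that $\gamma_*<a$, that $K_0\ge0$, and that $K_0(x)\gtrsim|x|^{\gamma-|\fs|}$ near the origin. For all small $\eps$ there are a stationary Gaussian field with $\rho(x)\asymp\eps^\alpha(|x|+\eps)^{-\alpha}$, a smooth $\varphi$, and sines or cosines $f_i$ with the parity of $m_i$, such that $\|\aA\|_2\gtrsim\eps^{\gamma_*}$ at $\lambda=\frac12$. The implicit constants do not depend on $\eps$.
\end{itemize}
Thus \eqref{e:KZ} holds for all the fields and kernels of \cite{KZ} if and only if $\gamma_*\ge a$.
\end{thm}

\begin{rmk}
The condition $\gamma_*\ge a$ does not follow from the hypotheses of \cite[Theorem~1.5]{KZ}, and has to be added to them. The step affected is \cite[Proposition~2.8]{KZ}. Its left hand side contains $X(x)^{\diamond k}X(y)^{\diamond k}$ with $k=m_1\vee m_2$, whose mean contributes at least a multiple of $\eps^\gamma$. That step therefore needs $\gamma\ge a$. The two cases used in \cite{KZ}, namely $(m_1,m_2,\gamma)=(1,2,1)$ and $(2,3,2)$ with $\alpha=s_*=1$, have $\gamma<a=\gamma_*$. They are covered by (i).
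\end{rmk}

\begin{rmk}
Theorem~\ref{thm:main} is false without Assumption~\ref{as:field}(b). Take $(m_1,m_2)=(1,2)$ and $\gamma=\alpha<\frac12$, so that $\gamma_*<a$. By parity, the only counterterm is a multiple of $\Psi$. Then \eqref{e:main} and \eqref{e:constants} would give $\|\aA\|_2\lesssim\eps^a|\log\eps|$ at $\lambda=\frac12$, contradicting (ii).
\end{rmk}

\subsection*{Notations}

Implicit constants never depend on $\eps$, on the scales $\ell,\lambda,L$, or on the $f_v$. When a hypothesis contains $\lesssim$ or $O(\cdot)$, the assertion is made for every value of the constant implicit in it. We write $J_n$ for the projection onto the $n$-th Wiener chaos and $J_{\ge M}=1-\sum_{n<M}J_n$. The Euclidean norm is $\|x\|$.

The scales $\ell$ and $\lambda$ range over $\{1,\frac12,\frac14,\dots\}$, which is no loss of generality. An \emph{$\ell$-box} is a cell of the grid with side lengths $\ell^{s_i}$. By a smooth partition of unity, a kernel of order $\gamma$ is a sum $K=\sum_\ell K^\ell$, with $K^\ell$ supported in $\{\ell/4\le|x|\le\ell\}$ and $|D^kK^\ell|\lesssim\ell^{\gamma-|\fs|-|k|}$. We put $K^{\le\lambda}=\sum_{\ell\le\lambda}K^\ell$.

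Deterministic smooth shifts of the field are measured by
\[
\|h\|_{(L)}=\max_{|j|\le r}L^{\frac\alpha2+|j|}\sup|D^jh|,\qquad\text{so that}\quad\|h\|_{(\ell)}\le(\ell/L)^{\frac\alpha2}\|h\|_{(L)}\quad\text{for }\ell\le L.
\]
A measurable function $\Phi$ of $(x_v)_{v\in\sigma}$ is an \emph{$\ell$-test function} if it vanishes unless $x_{o_\sigma}$ lies in some ball of radius $O(\ell)$, is smooth in the other variables, and satisfies $|D^\bk\Phi|\lesssim\ell^{-|\fs|-|\bk|}$ for $|\bk|\le r$. No regularity is required in $x_{o_\sigma}$. In particular, none is required of a test function of one variable. Each statement below is asserted for some finite $r$ depending only on the fixed parameters. We increase $r$ from one step to the next, a bounded number of times.

Two elementary facts are used repeatedly, also for functions with values in $L^p$.
\begin{itemize}
\item \emph{Taylor's formula.} Let $\ell\le L$, and let $|D^ju|\le L^{-|j|}$ on a ball of radius $O(\ell)$ about the origin. Then $|D^j(u-\Tay^\beta u)|\lesssim\ell^{-|j|}(\ell/L)^{\beta'}$ on this ball, where $\beta'=\min\{|i|:|i|\ge\beta\}$. To see this, rescale to $\ell=1$ and use the ordinary Taylor formula of high order.
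\item \emph{Separation of variables.} A function that is smooth at scale $\ell$ on a product of balls of radius $O(\ell)$ is an absolutely convergent sum of tensor products of such functions. To see this, cut it off and expand it in a Fourier series on a larger box. The $C^r$ norms of the modes grow polynomially, and the coefficients decay at any prescribed rate if enough derivatives are controlled. One variable may be left out of the expansion, so no smoothness is needed in it.
\end{itemize}

\subsection*{Organisation of the article}

Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:wick} and Theorem~\ref{thm:two} are proved in Section~\ref{sec:app}. The proofs of two Gaussian lemmas are deferred to Appendix~\ref{sec:appendix}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Multiplying $\Psi$ and $\eps$ by bounded factors and rescaling the $f_v$, we may assume that $\eps$ is dyadic and $\rho(0)=1$. We also normalise $\|f_v(X)\|_q\le1$.

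We add the scales of the kernels one at a time, and sum the relevant terms from large scales and the irrelevant ones from small scales. This is the renormalisation group scheme used for singular SPDEs by Kupiainen \cite{Ku} and Duch \cite{Du}. The contribution of scale $\ell$ is a product of smaller trees, so H\"older's inequality bounds it when it is tested at scale $\ell$. The difficulty is to show that it decays when averaged over a larger scale, without using derivatives of the $f_v$.

Taking absolute values inside all integrals gives a crude bound, which loses a fixed power of $\ell/\eps$. Each order of the chaos expansion gains a power of $\eps/\ell$, so the crude bound is enough for high orders. The low orders are derivatives of the expectation with respect to a shift $h$ of the field. We carry $h$ through the induction, and obtain these derivatives by interpolating between order zero and a high order.

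\subsection{Some Gaussian bounds}\label{sec:gauss}

For subspaces $H,H'$ of the Gaussian space of $\Psi$, let $\corr(H,H')$ be the supremum of $|\E ZZ'|$ over $Z\in H$ and $Z'\in H'$ of variance one. The first lemma follows the use of Meyer's inequalities in \cite{NN}; see also \cite{FG}. It holds on any Gaussian space.

\begin{lem}\label{le:meyer}
Let $p\ge2$ and $M\ge1$. There is a bounded bilinear map $\bB_M:L^p\times L^p\to L^{p/2}$ such that $\|J_{\ge M}Y\|_p^2\lesssim\|\bB_M(Y,Y)\|_{p/2}$ for all $Y$, and
\[
\|\bB_M(Y,Y')\|_{p/2}\lesssim\corr(H,H')^M\|Y\|_p\|Y'\|_p
\]
if $Y$ and $Y'$ are measurable with respect to $H$ and $H'$. The constants depend only on $p$ and $M$.
\end{lem}

We mostly use it in the following form.

\begin{lem}\label{le:sum}
Let $\ell\le\lambda$, $0\le\Delta<|\fs|/2$ and $Y=(\ell/\lambda)^{|\fs|}\sum_QY_Q$, where $Q$ runs over the $\ell$-boxes in a ball of radius $O(\lambda)$ and $\|Y_Q\|_p\lesssim B$. Suppose that there are fixed $M,C_0\geq1$ such that
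\begin{equation}\label{e:pair}
\sum_{n<M}|\E(J_nY_Q\,J_nY_{Q'})|+\|\bB_M(Y_Q,Y_{Q'})\|_{p/2}\lesssim B^2(\ell/L)^{2\Delta}
\end{equation}
whenever the centres of $Q,Q'$ are at distance $L\ge C_0\ell$. Then $\|Y\|_p\lesssim B(\ell/\lambda)^\Delta$.
\end{lem}

\begin{proof}
By hypercontractivity and Lemma~\ref{le:meyer}, $\|Y\|_p^2\lesssim\sum_{n<M}\|J_nY\|_2^2+\|\bB_M(Y,Y)\|_{p/2}$. Expand this as a sum over pairs of boxes. For $L<C_0\ell$ the left hand side of \eqref{e:pair} is $O(B^2)$. Since $2\Delta<|\fs|$, the sum over $Q'$ for fixed $Q$ is $O(B^2(\lambda/\ell)^{|\fs|-2\Delta})$, and the claim follows.
\end{proof}

For a set $A$ of at most $N$ points, the \emph{jet} of $\Psi$ on $A$ is $(D^j\Psi(z))_{z\in A,|j|\le|\fs|}$, and $H_A$ is its span. The next lemma is uniform in the positions of the points, which may be arbitrarily close to each other.

\begin{lem}\label{le:jet}
Let $\nu$ be a linear combination of the $D^j\delta_z$ with $z\in A$ and $|j|\le|\fs|$. Under Assumption~\ref{as:field}, $|\nu(h)|\lesssim\|h\|_{(\eps)}\|\nu(\Psi)\|_2$, uniformly in $A$, $\nu$ and $h$.
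\end{lem}

We draw two consequences. First, for every $h$ there is $Z_h\in H_A$ with $\E(Z_h\nu(\Psi))=\nu(h)$ for all such $\nu$, and $\|Z_h\|_2\lesssim\|h\|_{(\eps)}$. If $F$ is a tame function of the jet on $A$, Gaussian integration by parts gives
\begin{equation}\label{e:ibp}
\begin{split}
\Big|\partial_{t_1}\cdots\partial_{t_n}\E F\big[\Psi+h+\textstyle\sum_i t_ih_i\big]\big|_{t=0}\Big|
&=\big|\E\big(F[\Psi+h]\,(Z_{h_1}\diamond\dots\diamond Z_{h_n})\big)\big|\\
&\lesssim\|F[\Psi+h]\|_2\prod_i\|h_i\|_{(\eps)} .
\end{split}
\end{equation}
Second, take two balls of radius $L/10$ whose centres are at distance $L\ge\eps$. By Assumption~\ref{as:field}(b) and separation of variables, for $y$ and $y'$ in these balls,
\begin{equation}\label{e:cov}
\E\,\Psi(y)\Psi(y')=\sum_\iota w_\iota h_\iota(y)h'_\iota(y'),\qquad\sum_\iota|w_\iota|\lesssim1,\quad\|h_\iota\|_{(L)},\|h'_\iota\|_{(L)}\le1 .
\end{equation}
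If $A$ and $A'$ lie in the two balls, then $\E\,\nu(\Psi)\nu'(\Psi)=\sum_\iota w_\iota\nu(h_\iota)\nu'(h_\iota')$, and Lemma~\ref{le:jet} gives
\begin{equation}\label{e:corr}
\corr(H_A,H_{A'})\lesssim(\eps/L)^\alpha .
\end{equation}

\subsection{Averages of local fields}

Fix $\kappa=N(|\fs|+1)$.

\begin{defn}\label{def:local}
Let $\ell\ge\eps$ and $p\ge2$. A \emph{local field of range $\ell$ and size $B$ in $L^p$} is a finite sum $G(x)$ of terms $\int F_{x,z}\,\mu(dz)$ of the following kind. The finite signed measure $\mu$ lives on $\{z=(z_1,\dots,z_N):|z_i|\le N\ell\}$, and $F_{x,z}$ is a fixed tame function of the jet of $\Psi$ at $x+z_1,\dots,x+z_N$. For $\|h\|_{(\ell)}\lesssim1$, we require
\begin{align}
\int\|F_{x,z}[\Psi+h]\|_p\,|\mu|(dz)&\lesssim B(\ell/\eps)^\kappa&&\text{for each term and all }x,\label{e:crude}\\
\|\scal{G[\Psi+h],\phi}\|_p&\lesssim B&&\text{for all $\ell$-test functions }\phi.\label{e:fine}
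\end{align}
\end{defn}

The next proposition is the main step. The loss in \eqref{e:crude} does not appear in its conclusions.

\begin{prop}\label{pr:average}
Let $G$ be as in Definition~\ref{def:local}.
\begin{itemize}
\item[(i)] For every $\bj$, $|\pi_\bj(G)|\lesssim B\ell^{[\bj]}$.
\item[(ii)] Let $0\le\Delta<|\fs|/2$, and suppose that $\pi_\bj(G)=0$ whenever $[\bj]<\Delta$. Then
\[
\|\scal{G[\Psi+h],\phi}\|_p\lesssim B(\ell/\lambda)^\Delta
\]
for all $\lambda\ge\ell$, all $\lambda$-test functions $\phi$ and all $\|h\|_{(\lambda)}\lesssim1$.
\end{itemize}
\end{prop}

\begin{proof}
In the first three steps, $\phi$ is an $\ell$-test function supported within $O(\ell)$ of a point $x_0$. Let $\Gamma(h)=\E\scal{G[\Psi+h],\phi}$, and let $\Gamma^{(n)}(h;h_1,\dots,h_n)$ be its derivative at $h$ in the directions $h_1,\dots,h_n$.

\emph{Step 1: derivatives of the mean.} We claim that for every $n\ge0$ and $\|h\|_{(\ell)}\lesssim1$,
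\begin{equation}\label{e:der}
|\Gamma^{(n)}(h;h_1,\dots,h_n)|\lesssim B\prod_i\|h_i\|_{(\ell)} .
\end{equation}
For $n=0$ this follows from \eqref{e:fine}. By \eqref{e:ibp} and \eqref{e:crude}, it holds for every $n$ with the extra factor $(\ell/\eps)^{\kappa-n\alpha/2}$. So it holds as stated for $n\ge2\kappa/\alpha$. If $\|h_1\|_{(\ell)}\le1$, the function $t\mapsto\Gamma(h+th_1)$ and its derivative of order $\lceil2\kappa/\alpha\rceil$ are therefore $O(B)$ on $[0,1]$. Hence so are the intermediate derivatives, and \eqref{e:der} follows by polarisation.

\emph{Step 2: polynomial directions.} The functional $\Gamma$ only sees a ball of radius $O(\ell)$ about $x_0$. After a cutoff, the monomial $P_j(y)=(y-x_0)^j$ thus has $\|P_j\|_{(\ell)}\lesssim\ell^{\alpha/2+|j|}$. By stationarity, $\E G[\Psi+h](x)=\E G[\Psi+h(x+\cdot)](0)$. The binomial formula then gives
\begin{equation}\label{e:poly}
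\Gamma^{(n)}(0;P_{j_1},\dots,P_{j_n})=\sum_{j_1'\le j_1,\dots,j_n'\le j_n}C(\bj,\bj')\,\pi_{\bj'}(G)\int\phi(x)(x-x_0)^{\sum_i(j_i-j_i')}dx
\end{equation}
with positive combinatorial constants $C(\bj,\bj')$. By \eqref{e:der}, the left hand side is $O(B\ell^{[\bj]})$. Taking $\int\phi=1$, we obtain (i) by induction on $\sum|j_i|$. Under the hypothesis of (ii), the expression \eqref{e:poly} vanishes for every $\phi$ when $[\bj]<\Delta$.

\emph{Step 3: slowly varying directions.} Under the hypothesis of (ii), we claim that for $L\ge\ell$ and $\|h\|_{(L)}\lesssim1$,
\begin{equation}\label{e:der2}
|\Gamma^{(n)}(h;h_1,\dots,h_n)|\lesssim B(\ell/L)^\Delta\prod_i\|h_i\|_{(L)} .
\end{equation}
Assume $\|h_i\|_{(L)}\le1$, and first take $h=0$. Near $x_0$, Taylor's formula writes each $h_i$ as a sum of multiples of the $P_j$ with $|j|<\Delta$, plus a remainder. In the norm $\|\cdot\|_{(\ell)}$, these terms are $O((\ell/L)^{\alpha/2+|j|})$ and the remainder is $O((\ell/L)^\Delta)$. Expand by multilinearity. The terms consisting of monomials with $[\bj]<\Delta$ vanish by Step~2, and \eqref{e:der} bounds all the others as required.

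For general $h$, Taylor expand $t\mapsto\Gamma^{(n)}(th;h_1,\dots,h_n)$ at $t=0$, with a remainder of order $n'\ge2\Delta/\alpha$. The coefficients are covered by the case just treated. By \eqref{e:der}, the remainder at $t=1$ is $O(B\|h\|_{(\ell)}^{n'})=O(B(\ell/L)^\Delta)$.

\emph{Step 4: proof of (ii).} Now let $\phi$ be a $\lambda$-test function. For an $\ell$-box $Q$, the function $\phi_Q=(\lambda/\ell)^{|\fs|}\phi\mathbf 1_Q$ is an $\ell$-test function. Put $Y_Q=\scal{G[\Psi+h],\phi_Q}$ and $\Gamma_Q(h)=\E Y_Q$. We check \eqref{e:pair} with $C_0=20(N+1)$ and $\alpha M\ge2\kappa$. Note that $L\lesssim\lambda$, so $\|h\|_{(L)}\lesssim1$.

The kernel of $J_nY_Q$ is $1/n!$ times the expectation of the $n$-th Malliavin derivative of $Y_Q$. Inserting \eqref{e:cov} in each of the $n$ contractions gives
\[
\E(J_nY_Q\,J_nY_{Q'})=\frac1{n!}\sum_{\iota_1,\dots,\iota_n}w_{\iota_1}\cdots w_{\iota_n}\,\Gamma_Q^{(n)}(h;h_{\iota_1},\dots,h_{\iota_n})\,\Gamma_{Q'}^{(n)}(h;h'_{\iota_1},\dots,h'_{\iota_n}).
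\]
This is $O(B^2(\ell/L)^{2\Delta})$ by \eqref{e:der2}. For the other term, take the integrals defining $Y_Q$ and $Y_{Q'}$ out of $\bB_M$. Lemma~\ref{le:meyer}, \eqref{e:corr} and \eqref{e:crude} give
\[
\|\bB_M(Y_Q,Y_{Q'})\|_{p/2}\lesssim B^2(\ell/\eps)^{2\kappa}(\eps/L)^{\alpha M}\le B^2(\ell/L)^{2\kappa}\le B^2(\ell/L)^{2\Delta}.
\]
Lemma~\ref{le:sum} concludes the proof.
\end{proof}

\subsection{Trees with truncated kernels}

Let $T_\sigma^\lambda$ be given by \eqref{e:T} with each $K_e$ replaced by $K_e^{\le\lambda}$, and with the same constants. Thus $T^1_\sigma=T_\sigma$, and $T_\sigma^\lambda$ is supported where all $|x_v-x_{o_\sigma}|\le N\lambda$. Set
\[
p_\sigma=Np/N_\sigma,\qquad w_\sigma(\lambda)=\lambda^{|\sigma|}\fl(\lambda)^{N_\sigma-1}.
\]

\begin{prop}\label{pr:truncated}
For every subtree $\sigma$, the bound \eqref{e:constants} holds, and
\begin{equation}\label{e:truncated}
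\|\scal{T^\lambda_\sigma[\Psi+h],\Phi}\|_{p_\sigma}\lesssim w_\sigma(\lambda)
\end{equation}
for all $\lambda$, all $\lambda$-test functions $\Phi$ and all $\|h\|_{(\lambda\vee\eps)}\lesssim1$.
\end{prop}

\begin{proof}
We use induction on $N_\sigma$. The shift is omitted from the notation. A shift that is admissible at one scale is admissible at all smaller scales.

\emph{Step 1: single vertices and Wick monomials.} Write $\xi_v=\eps^{-a_v}g_v(X)$, so that $\|g_v(X)\|_q\lesssim1$. For bounded $t$, the density of the law of $X(0)+t$ with respect to that of $X(0)$ has bounded moments of all orders. Since $q>Np$, H\"older's inequality gives $\|g_v(X+t)\|_{Np}\lesssim1$. Hence, for $\|h\|_{(\eps)}\lesssim1$,
\begin{equation}\label{e:point}
\|\xi_v(x)\|_{Np}\lesssim\eps^{-a_v},\qquad\|W_\bj(x)\|_{Np}\lesssim\eps^{-[\bj]},
\end{equation}
where the second bound follows from Assumption~\ref{as:field}(b). This proves \eqref{e:truncated} for $\sigma=\{v\}$ and $\lambda\le\eps$. It also shows that $\xi_v$ is a local field of range $\eps$ and size $\eps^{-a_v}$.

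We have $\E g_v(X+t)=O(|t|^{m_v})$ as $t\to0$, and a list with $[\bj]<a_v$ has fewer than $m_v$ entries. So Proposition~\ref{pr:average}(ii) applies with $\Delta=a_v$, and gives \eqref{e:truncated} for $\lambda\ge\eps$. The same argument with $\Delta=[\bj]$ gives
\begin{equation}\label{e:W}
\|\scal{W_\bj,\phi}\|_{Np}\lesssim\lambda^{-[\bj]}\qquad\text{if }[\bj]<|\fs|/2,
\end{equation}
for $\lambda$-test functions $\phi$. In particular, such a $W_\bj$ is a local field of range $\ell$ and size $\ell^{-[\bj]}$ for every $\ell\ge\eps$.

\emph{Step 2: the contribution of one scale.} Let $N_\sigma\ge2$ and $\bar w(\ell)=w_\sigma(\ell)/\fl(\ell)$. Define
\[
S^\ell=T^\ell_\sigma-T_\sigma^{\ell/2}\quad\text{for }\ell>\eps,\qquad S^\ell=T^\ell_\sigma-C_\sigma\quad\text{for }\ell\le\eps .
\]
These involve the constants of proper subtrees only. We claim that
\begin{equation}\label{e:S}
\|\scal{S^\ell,\Phi}\|_{p_\sigma}\lesssim\bar w(\ell)
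\end{equation}
for $\ell$-test functions $\Phi$ and $\|h\|_{(\ell\vee\eps)}\lesssim1$.

We begin with the crude bound. Take a term with $\eE\ne\emptyset$ in $T^\ell_\sigma$. Choose a term $(\bk_\varsigma,\bj_\varsigma)$ in each $C_\varsigma$, with $\bk_\varsigma=0$ for single vertices, and distribute the derivatives. By \eqref{e:point} and the induction hypothesis, the factor at the root of $\varsigma$, including its constant, is $O(\eps^{|\bk_\varsigma|}w_\varsigma(\eps))$ in $L^{Np}$. Each kernel that occurs satisfies $\|D^kK_e^{\le\ell}\|_{L^1}\lesssim\ell^{\gamma_e-|k|}$, because $|k|<\gamma_e$. Taking the $L^{p_\sigma}$ norm inside the integral therefore bounds the term by
\begin{equation}\label{e:Scrude}
\ell^{|\sigma|}\,\fl(\eps)^{N_\sigma-2}\,(\ell/\eps)^\vartheta,\qquad\vartheta=-\sum_{\varsigma}(|\varsigma|+|\bk_\varsigma|)\in[0,N|\fs|/2].
\end{equation}
For $\ell\le\eps$ this proves \eqref{e:S}. For $\ell\ge\eps$ it is $O(\bar w(\ell)(\ell/\eps)^\kappa)$, since $\fl(\eps)\le\fl(\ell)\,\ell/\eps$.

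For $\ell>\eps$, insert $K_e^{\le\ell}=K_e^{\le\ell/2}+K_e^\ell$ in the definition of $T_\sigma^\ell$. Grouping the terms according to the set of edges that carry $K_e^\ell$ gives
\[
\scal{S^\ell,\Phi}=\sum_{\emptyset\ne\eE\subset E_\sigma}\Big\langle\bigotimes_{\varsigma\in\sigma\setminus\eE}T_\varsigma^{\ell/2},\;\Phi\prod_{e\in\eE}K_e^\ell(x_{e_-}-x_{e_+})\Big\rangle .
\]
There are $\#\eE+1$ components, and all variables lie in one ball of radius $O(\ell)$. Separate all variables except $x_{o_\sigma}$. The function being tested becomes $\prod_{e\in\eE}\ell^{\gamma_e}$ times a combination of tensor products of $\ell/2$-test functions of the components, with coefficients of total mass $O(1)$. Since $\sum_\varsigma1/p_\varsigma=1/p_\sigma$, H\"older's inequality and the induction hypothesis give \eqref{e:S}.

\emph{Step 3: the constants.} For $\ell\ge\eps$, define the field $S^\ell_\bk$ from $S^\ell$ in the way $T_{\sigma,\bk}$ was defined from $T_\sigma$. By \eqref{e:S} and \eqref{e:Scrude}, it is a local field of range $\ell$ and size $\ell^{|\bk|}\bar w(\ell)$ in $L^{p_\sigma}$. Proposition~\ref{pr:average}(i) shows that
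\begin{equation}\label{e:b}
b_\ell^{\bk,\bj}:=\pi_\bj(S_\bk^\ell)=O\big(\ell^{|\bk|+[\bj]}\bar w(\ell)\big).
\end{equation}
For $\lambda\ge\eps$ we have $T_\sigma^\lambda=C_\sigma+\sum_{\eps\le\ell\le\lambda}S^\ell$. So \eqref{e:BPHZ} says that $c_\sigma^{\bk,\bj}=-\sum_{\eps\le\ell\le1}b_\ell^{\bk,\bj}$.

For $(\bk,\bj)\in\iI_\sigma$, the total power of $\ell$ in \eqref{e:b} is non-positive, and it is negative unless $\tau$ is resonant. Summing over $\ell$ gives \eqref{e:constants}. It also gives, for $\lambda\ge\eps$,
\begin{equation}\label{e:running}
c_\lambda^{\bk,\bj}:=c_\sigma^{\bk,\bj}+\sum_{\eps\le\ell\le\lambda}b_\ell^{\bk,\bj}=-\sum_{\ell>\lambda}b_\ell^{\bk,\bj}=O\big(\lambda^{|\bk|+[\bj]}w_\sigma(\lambda)\big).
\end{equation}
If $\lambda\le\eps$, then by \eqref{e:constants} and \eqref{e:point} each term of $\scal{C_\sigma,\Phi}$ has norm $O((\eps/\lambda)^{|\bk|}w_\sigma(\eps))$. This is $O(w_\sigma(\lambda))$ because $|\sigma|+|\bk|\le0$. Together with \eqref{e:S}, this proves \eqref{e:truncated} for $\lambda\le\eps$.

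\emph{Step 4: summing over scales.} Let $\lambda>\eps$. Choose $\Delta\in[0,|\fs|/2)$ such that
\[
\Delta+|\sigma|>0\qquad\text{and}\qquad\iI_\sigma=\{(\bk,\bj):|\bk|+[\bj]<\Delta\}.
\]
If $|\sigma|>0$, take $\Delta=0$. Otherwise take $\Delta$ slightly larger than $-|\sigma|$, which Assumption~\ref{as:tree} permits. Expand $\Phi$ in the non-root variables about $x=x_{o_\sigma}$:
\[
\Phi=\sum_{|\bk|<\Delta}\Phi_\bk(x)\prod_v(x_v-x)^{k_v}+\Phi^{\rm rem}.
\]
Each $\lambda^{|\bk|}\Phi_\bk$ is a $\lambda$-test function. With $\widetilde S_\bk^\ell=S_\bk^\ell-\sum_{[\bj]<\Delta-|\bk|}b_\ell^{\bk,\bj}W_\bj$, we have
\[
\scal{T_\sigma^\lambda,\Phi}=\sum_{(\bk,\bj)\in\iI_\sigma}c_\lambda^{\bk,\bj}\scal{W_\bj,\Phi_\bk}+\sum_{\eps\le\ell\le\lambda}\Big(\scal{S^\ell,\Phi^{\rm rem}}+\sum_{|\bk|<\Delta}\scal{\widetilde S^\ell_\bk,\Phi_\bk}\Big).
\]
The first sum has norm $O(w_\sigma(\lambda))$ by \eqref{e:running} and \eqref{e:W}.

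Split $\Phi^{\rm rem}$ according to the $\ell$-box containing $x$. There are $O((\lambda/\ell)^{|\fs|})$ pieces. By Taylor's formula, each agrees near the support of $S^\ell$ with $(\ell/\lambda)^{|\fs|+\Delta}$ times an $\ell$-test function. So \eqref{e:S} gives
\[
\|\scal{S^\ell,\Phi^{\rm rem}}\|_{p_\sigma}\lesssim(\ell/\lambda)^\Delta\bar w(\ell).
\]
By \eqref{e:b} and Step~1, $\widetilde S_\bk^\ell$ is a local field of range $\ell$ and size $\ell^{|\bk|}\bar w(\ell)$. By construction, $\pi_\bj(\widetilde S_\bk^\ell)=0$ for $[\bj]<\Delta-|\bk|$. Proposition~\ref{pr:average}(ii) gives
\[
\|\scal{\widetilde S^\ell_\bk,\Phi_\bk}\|_{p_\sigma}\lesssim\lambda^{-|\bk|}\ell^{|\bk|}\bar w(\ell)(\ell/\lambda)^{\Delta-|\bk|}=(\ell/\lambda)^\Delta\bar w(\ell).
\]
Since $\Delta+|\sigma|>0$, the sum of these bounds over $\ell\le\lambda$ is $O(\bar w(\lambda))$. This completes the induction.
\end{proof}

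\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:recentre}

It remains to restore the large scales of the kernels and the Taylor subtractions, by the usual Schauder argument \cite{Ha}. From now on $h=0$. Let $\tau'$ be $\tau$ or one of the $\tau_e$. We show by induction on $N_{\tau'}$ that
\begin{equation}\label{e:branch}
\|\scal{\Pi\tau',\phi}\|_{p_{\tau'}}\lesssim w_{\tau'}(\lambda)
\end{equation}
for all $\lambda$-test functions $\phi$ supported within $O(\lambda)$ of the origin. For $\tau'=\tau$ this is \eqref{e:main}.

Write $U_e=K_e^{\le\lambda}*\Pi\tau_e+u_e$ in \eqref{e:Pi}. Whenever the first summand is chosen, expand $\Pi\tau_e$ by \eqref{e:Pi} again. Collecting the terms according to the set $\sigma$ of vertices reached in this way, we obtain
\begin{equation}\label{e:cut}
\scal{\Pi\tau',\phi}=\sum_{o_{\tau'}\in\sigma\subset\tau'}\Big\langle T_\sigma^\lambda,\;\phi(x_{o_\sigma})\prod_{e\in\partial\sigma}u_e(x_{e_-})\Big\rangle .
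\end{equation}
Fix $e$, and put $\beta=\gamma_e+|\tau_e|$ and $V_\ell=K_e^\ell*\Pi\tau_e$. Then
\[
u_e=\sum_{\ell>\lambda}(1-\Tay^\beta)V_\ell-\sum_{\ell\le\lambda}\Tay^\beta V_\ell .
\]
By \eqref{e:branch} for $\tau_e$, we have $\|D^jV_\ell(x)\|_{p_{\tau_e}}\lesssim\ell^{\beta-|j|}\fl(\ell)^{N_{\tau_e}-1}$ for $|x|\lesssim\ell$.

Let $|x|\lesssim\lambda$. In the first sum, Taylor's formula bounds the $j$-th derivative of each term by $\lambda^{\beta-|j|}(\lambda/\ell)^{\beta'-\beta}\fl(\lambda)^{N_{\tau_e}-1}$. Here $\beta'\geq\beta$, with equality only if $\tau$ is resonant. The second sum contains only positive powers of $\ell$, so it is dominated by $\ell=\lambda$. Hence
\begin{equation}\label{e:u}
\|D^ju_e(x)\|_{p_{\tau_e}}\lesssim\lambda^{\beta-|j|}\fl(\lambda)^{N_{\tau_e}}\qquad\text{for all $j$ and }|x|\lesssim\lambda .
\end{equation}

Cut off $u_e$ at distance $O(\lambda)$ from the origin and expand it in a Fourier series. This writes $u_e$ as a combination of deterministic functions $\psi$ with $|D^j\psi|\lesssim\lambda^{-|j|}$ for $|j|\le r$. The coefficients are random, and their $L^{p_{\tau_e}}$ norms sum to $O(\lambda^\beta\fl(\lambda)^{N_{\tau_e}})$. By H\"older's inequality and Proposition~\ref{pr:truncated}, each term of \eqref{e:cut} has $L^{p_{\tau'}}$ norm at most a constant times
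\[
w_\sigma(\lambda)\prod_{e\in\partial\sigma}\lambda^{\gamma_e+|\tau_e|}\fl(\lambda)^{N_{\tau_e}}=w_{\tau'}(\lambda).
\]
This proves \eqref{e:branch}, and with it the theorem.\qed

\section{Application to Wick trees and to the two-frequency bound}\label{sec:app}

\subsection{Wick trees -- proof of Corollary~\ref{cor:wick}}

Write $\xi_v=b_v\Psi^{\diamond m_v}+\eps^\eta\xi_v'$, where $\xi_v'=\eps^{-a_v-\eta}\tT_{(m_v)}f_v(X)$. For $\eta\le\alpha/2$, the field $\xi_v'$ is of the allowed form, with parameters $m_v+1$ and $a_v+\eta$. Also $|b_v|\lesssim\|f_v(X)\|_q$. By multilinearity and telescoping, the difference to be estimated is $\eps^\eta$ times a sum of $N$ trees, in each of which exactly one vertex $v$ carries $\xi_v'$.

Raising $a_v$ by $\eta$ lowers by $\eta$ the homogeneity of the subtrees containing $v$. For small $\eta$, this preserves Assumption~\ref{as:tree} and creates no new resonance. By discreteness, it changes neither the sets $\iI_\sigma$ nor the sets $\{j:|j|<\gamma_e+|\tau_e|\}$. The definitions \eqref{e:Pi} and \eqref{e:BPHZ} are therefore the same for the old and the new parameters. Theorem~\ref{thm:main}, applied with homogeneity $|\tau|-\eta$, gives the result.\qed

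\subsection{The upper bound -- proof of Theorem~\ref{thm:two}(i)}

We may assume that $\rho(0)=1$ and $s_1=s_*$, and that the $f_i$ are tame with $\|f_i(X)\|_{2p}\le1$. Put
\[
a_i=\alpha m_i/2,\qquad g_i(X)=\tT_{(m_i-1)}f_i(X),\qquad F_{x,y}=g_1(X(x))\,g_2(X(y)).
\]
For an $\ell$-test function $\phi$, Lemma~\ref{le:meyer} with $M=m_i$ gives
\begin{equation}\label{e:one}
\|\scal{g_i(X),\phi}\|_{2p}^2\lesssim\iint|\phi(x)\phi(y)|\,|\rho(x-y)|^{m_i}dx\,dy\lesssim(1\wedge\eps/\ell)^{2a_i}.
\end{equation}
Decompose as in \eqref{e:cut}:
\[
\aA=\scal{g_1(X),\varphi^\lambda u}+\sum_{\ell\le\lambda}\aA_\ell,\qquad\aA_\ell=\iint\varphi^\lambda(x)K_0^\ell(x-y)F_{x,y}\,dx\,dy .
\]
For the first term, the argument of Section~\ref{sec:recentre} needs only \eqref{e:one}. It gives the bound $\eps^a\lambda^{\gamma-a}(1+|\log\lambda|)$.

Splitting $\varphi^\lambda$ over $\ell$-boxes gives $\aA_\ell=(\ell/\lambda)^{|\fs|}\sum_QY_Q$. By separation of variables, H\"older's inequality and \eqref{e:one},
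\[
\|Y_Q\|_p\lesssim B_\ell:=\ell^\gamma(1\wedge\eps/\ell)^a .
\]
The sum $\sum_{\ell\le\lambda}B_\ell$ is $O(\lambda^\gamma)$ if $\lambda\le\eps$. Otherwise it is $O(\lambda^\gamma(\eps/\lambda)^{a\wedge\gamma}\log(2\lambda/\eps))$. This proves (i) unless $\lambda>\eps$ and $M:=m_1+m_2$ is odd, which we now assume. Then $\E F_{x,y}=0$ by parity. Fix $C_1\geq1$ such that $|\rho(z)|\le\frac12$ for $|z|\ge C_1\eps/4$.

\emph{Scales $\ell\ge C_1\eps$.} Here $|\rho(x-y)|\le\frac12$ on the support of the kernel. Let $x\in Q$ and $x'\in Q'$, with centres at distance $L\ge10\ell$. The spans of $\{X(x),X(y)\}$ and $\{X(x'),X(y')\}$ then have $\corr\lesssim(\eps/L)^\alpha$. By Lemma~\ref{le:meyer},
\[
\|\bB_M(Y_Q,Y_{Q'})\|_{p/2}\lesssim\ell^{2\gamma}(\eps/L)^{2a}\le B_\ell^2(\ell/L)^\alpha .
\]
For the low orders, let $c_n(g)=\E g^{(n)}(X)$, so that $|c_n(g)|\le\sqrt{n!}\,\|g(X)\|_2$. The coefficient of $X(x)^{\diamond i}\diamond X(y)^{\diamond j}/(i!j!)$ in $F_{x,y}$ is
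\begin{equation}\label{e:mehler}
\E\big(g_1^{(i)}(X(x))\,g_2^{(j)}(X(y))\big)=\sum_{k\ge0}c_{k+i}(g_1)\,c_{k+j}(g_2)\frac{\rho(x-y)^k}{k!}.
\end{equation}
Put $n=i+j$. The $k$-th term is $O((1+k)^{n/2}|\rho(x-y)|^k)$, and it vanishes unless $2k+n\ge M$. Hence $\|J_nF_{x,y}\|_2\lesssim(\eps/\ell)^{\alpha(M-n)/2}$ for $n<M$. For $1\le n<M$ it follows that
\[
|\E(J_nY_Q\,J_nY_{Q'})|\lesssim\ell^{2\gamma}(\eps/\ell)^{\alpha(M-n)}(\eps/L)^{\alpha n}\le B_\ell^2(\ell/L)^\alpha .
\]
Lemma~\ref{le:sum} now gives $\|\aA_\ell\|_p\lesssim B_\ell(\ell/\lambda)^{\alpha/2}$. The sum over these scales is at most a constant times $\lambda^\gamma(\eps/\lambda)^{a\wedge(\gamma+\alpha/2)}\log(2\lambda/\eps)$. This suffices, since $\gamma_*\le\gamma+\alpha/2$.

\emph{Scales $\ell<C_1\eps$.} Fix $z=x-y$ with $z_1\neq0$, and put $t=1\wedge(|z_1|/\eps^{s_1})$. There is an odd integer $n\lesssim1/t$ with $|nz|\ge C_1\eps$. By telescoping and stationarity, for either sign,
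\[
1\le\|X(0)\pm X(nz)\|_2\le n\|X(0)\pm X(z)\|_2 .
\]
Thus $1-|\rho(z)|\gtrsim t^2$. The spans of $\{X(x),X(x-z)\}$ and $\{X(x'),X(x'-z)\}$ therefore have $\corr\lesssim t^{-2}(1+|x-x'|/\eps)^{-\alpha}$. Put $\delta=(\eps/\lambda)^{\alpha/2}$. Lemma~\ref{le:meyer} with $M=1$, combined with the trivial bound, gives
\[
\Big\|\int\varphi^\lambda(x)F_{x,x-z}\,dx\Big\|_p\lesssim1\wedge\frac\delta t .
\]
Integrating against $|K_0^\ell(z)|$ and writing $b=(\ell/\eps)^{s_1}$, we get
\[
\|\aA_\ell\|_p\lesssim\eps^\gamma b^{\gamma/s_1}(1\wedge\delta/b)\log(2/\delta).
\]
The sum over $\ell<C_1\eps$ is at most a constant times
\[
\eps^\gamma\delta^{1\wedge(\gamma/s_1)}\log^2(2/\delta)=\lambda^\gamma(\eps/\lambda)^{\gamma_*}\log^2(2/\delta).
\]
This completes the proof.\qed

\subsection{The lower bound -- proof of Theorem~\ref{thm:two}(ii)}

We keep the notations $g_i$, $F_{x,y}$ and $c_n$, and the convention $s_1=s_*$. Let $\sg(x)=e^{-\|x\|^2}$, and let $X_0$ have covariance
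\[
\rho_0(x)=\alpha\eps^\alpha\int_\eps^\infty\sg(x/u)\,u^{-\alpha-1}du\asymp\eps^\alpha(|x|+\eps)^{-\alpha}.
\]
Then $\rho_0(0)=1$, $\rho_0\ge\eps^\alpha\sg$ and $1-\rho_0(x)\le\|x/\eps\|^2$. Let $V,V'$ have covariance $\sg$, with $X_0,V,V'$ independent. With $\delta^2=\eps^\alpha/2$ and $\omega\ge0$, set
\[
X(x)=X_0(x)+\delta\big(V(x)\cos\omega x_1+V'(x)\sin\omega x_1\big).
\]
This field is stationary. Its covariance $\rho(x)=\rho_0(x)+\delta^2\sg(x)\cos\omega x_1$ lies between $\rho_0/2$ and $3\rho_0/2$ for every $\omega$. The standard Gaussian $Z=V(0)$ satisfies $\E ZX(x)=\delta\sg(x)\cos\omega x_1$.

Fix a non-zero, smooth, positive definite function $\chi$ with $0\le\chi\le1$ and support in $\{|x|\le\frac12\}$. Take $\varphi^{1/2}(x)=\chi(x)\cos\omega x_1$, and give $f_1$ and $f_2$ the same frequency $\theta$. By \eqref{e:one} and H\"older's inequality, each Taylor term of $K$ contributes at most a constant times
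\[
\eps^{a_1}\sum_\ell\ell^{\gamma-|j|}(\eps/\ell)^{a_2}\lesssim\eps^a=o(\eps^{\gamma_*})
\]
to $\|\aA\|_2$. So we may replace $K(x,y)$ by $K_0(x-y)$. Note that $|c_n(g_i)|=\theta^ne^{-\theta^2\rho(0)/2}$ if $n-m_i$ is even and non-negative, and $c_n(g_i)=0$ otherwise. Put $m=m_1\vee m_2$.

\emph{Case 1: $m_1+m_2$ even.} Take $\omega=0$ and $\theta=1$. Then $f_1=f_2$, and all terms of \eqref{e:mehler} with $i=j=0$ are non-negative. Therefore $\E\aA\gtrsim\int K_0\rho^m\gtrsim\eps^\gamma$.

\emph{Case 2: $m_1+m_2$ odd and $\gamma\ge s_1$.} Take $\omega=0$. By Gaussian integration by parts and \eqref{e:mehler},
\[
\E(ZF_{x,y})=\delta\sum_{k\ge0}\frac{\rho(x-y)^k}{k!}\Big(\sg(x)\,c_{k+1}(g_1)c_k(g_2)+\sg(y)\,c_k(g_1)c_{k+1}(g_2)\Big).
\]
The terms with $k<m-1$ vanish. For $k=m-1$ exactly one of the two summands is non-zero. It has a fixed sign and is of order $\theta^{2m-1}\rho^{m-1}$, since $\sg\asymp1$ on the domain of integration. The remaining terms sum to $O(\theta^{2m+1}\rho^m)$ for $\theta\le1$. For a small fixed $\theta>0$ we conclude that
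\[
\|\aA\|_2\ge|\E Z\aA|\gtrsim\delta\int K_0\rho^{m-1}\gtrsim\eps^{\gamma+\alpha/2}=\eps^{\gamma_*}.
\]

\emph{Case 3: $m_1+m_2$ odd and $\gamma<s_1$.} Take $\theta=1/\delta$. The discarded chaos components are $O(e^{-\theta^2/4})$ in $L^4$, so we may replace $g_i$ by $f_i$. Then
\[
2F_{x,y}=\sin\theta(X(x)+X(y))\pm\sin\theta(X(x)-X(y)).
\]
For centred jointly Gaussian $Z,U$ we have $\E(Z\sin U)=\E(ZU)e^{-\E U^2/2}$. Since $\rho\ge0$, the first sine contributes $O(e^{-\theta^2})$ to $\E Z\aA$. With $z=x-y$, the second gives
\[
\E\big(Z\sin\theta(X(x)-X(y))\big)=\big(\sg(x)\cos\omega x_1-\sg(y)\cos\omega y_1\big)e^{-\theta^2(\rho(0)-\rho(z))}.
\]
Put $\Theta=\chi*\sg$. Integrating in $x$ for fixed $z$ yields
\[
\pm\E Z\aA=\frac14\int K_0(z)\big(\Theta(0)-\Theta(z)\cos\omega z_1\big)e^{-\theta^2(\rho(0)-\rho(z))}dz+O\big(\omega^{-1}+e^{-\theta^2/4}\big).
\]
The integrand is non-negative because $\Theta$ is positive definite. So we may restrict the integral to $|z|\le\eps\delta^{1/s_1}$, where $\theta^2(\rho(0)-\rho(z))\le d+2$, and bound the exponential from below by a constant. By the Riemann--Lebesgue lemma, for $\omega$ large depending on $\eps$,
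\[
\|\aA\|_2\gtrsim\int_{|z|\le\eps\delta^{1/s_1}}K_0(z)\,dz\gtrsim\eps^\gamma\delta^{\gamma/s_1}\asymp\eps^{\gamma_*}.
\]
This completes the proof of Theorem~\ref{thm:two}.\qed

\begin{rmk}
For $\omega=0$ the field satisfies all of Assumption~\ref{as:field}. Cases~1 and~2 therefore show that the counterterms in Theorem~\ref{thm:main} cannot be omitted in general.
\end{rmk}

\appendix
\section{Proof of the Gaussian bounds in Section~\ref{sec:gauss}}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{le:meyer}]
Let $\mathfrak H$ be the Gaussian space, $\nabla$ the Malliavin derivative and $\mathcal N=\sum nJ_n$. Meyer's inequalities \cite[Theorem~1.5.1]{Nu} state that, for polynomial random variables $F$,
\[
\|\nabla^MF\|_{L^p(\mathfrak H^{\otimes M})}\lesssim\|\mathcal N^{M/2}F\|_p\lesssim\|\nabla^MF\|_{L^p(\mathfrak H^{\otimes M})}+\|F\|_p .
\]
We also use the Gaussian Poincar\'e inequality $\|F-\E F\|_{L^p}\lesssim_p\|\nabla F\|_{L^p}$ for Hilbert space valued $F$ \cite[Theorem~2.2]{Pi}. If $F=J_{\ge M}F$, then $\E\nabla^iF=0$ for $i<M$. Applying the Poincar\'e inequality $M$ times then removes the term $\|F\|_p$ above.

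Set $\mathcal RY=\nabla^M\mathcal N^{-M/2}J_{\ge M}Y$. We have shown that
\[
\|\mathcal RY\|_{L^p(\mathfrak H^{\otimes M})}\asymp\|J_{\ge M}Y\|_p\lesssim\|Y\|_p ,
\]
the last step by hypercontractivity. So $\mathcal R$ extends to $L^p$. Define $\bB_M(Y,Y')=\scal{\mathcal RY,\mathcal RY'}_{\mathfrak H^{\otimes M}}$. The first bound of the lemma is immediate. If $Y$ is $H$-measurable, then $\mathcal RY$ takes values in $H^{\otimes M}$, by approximation with polynomials in elements of $H$. The orthogonal projection from $H^{\otimes M}$ to $H'^{\otimes M}$ has norm $\corr(H,H')^M$. The second bound follows by the Cauchy--Schwarz inequality.
\end{proof}

Polynomial interpolation was used to handle colliding points of a Gaussian field in \cite{GS}. We use a band-limited variant.

\begin{proof}[Proof of Lemma~\ref{le:jet}]
By scaling, take $\eps=1$ and $\rho(0)=1$. Derivatives are limits of finite differences, both for $h$ and, in $L^2$, for $\Psi$. So it suffices to treat a combination $\nu$ of $n$ Dirac masses, with $n$ fixed.

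\emph{Step 1: the spectral measure.} Write $\rho(x)=\int e^{i\zeta\cdot x}\mu(d\zeta)$, where $\mu$ is a probability measure. All bounds in this step depend only on the constants in Assumption~\ref{as:field}.

The second moment of $\mu$ is bounded, by (b). The integral $\int e^{-t\|\zeta\|^2}\mu(d\zeta)$ is the average of $\rho$ against a Gaussian density of variance $2t$, so it tends to $0$ as $t\to\infty$, by (a). Hence $\mu$ gives mass at least $\frac12$ to a fixed compact annulus avoiding the origin.

For large $k$, the function $(1+\|x\|)(\sum_i\partial_i^2)^k\rho$ has bounded $L^1$ norm, by (b). So $\|\zeta\|^{2k}\mu$ has a bounded Lipschitz density. It follows that $\mu$ has density at least $c$ on some Euclidean ball $\mathsf B$ of radius $c$ and centre $\zeta_0$, where $c>0$ is fixed and $\|\zeta_0\|\lesssim1$.

\emph{Step 2: interpolation.} Fix a Schwartz function $\psi$ with $\psi(0)=1$, whose Fourier transform is even, non-negative and supported in $\{\|\zeta\|\le c/n\}$. Then $\psi<1$ away from the origin. Put $\psi_0=1-\psi$ and $\psi_i=x_i\psi$ for $1\le i\le d$. These functions are bounded and vanish at the origin.

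We claim that, given $k$ points and $u\in C_b^k(\R^d)$, there is a function $g$ that agrees with $u$ at these points, has Fourier transform supported in $\{\|\zeta\|\le kc/n\}$, and satisfies $\|g\|_{L^2}\lesssim_k\|u\|_{C^k}$. For $k=0$ take $g=0$. For $k\ge1$, translate the first point to the origin. We can write
\[
u-u(0)\psi=\sum_{i=0}^d\psi_iu_i,\qquad\|u_i\|_{C^{k-1}}\lesssim\|u\|_{C^k}.
\]
Indeed, split the left hand side by a fixed cutoff that equals $1$ near the origin and is supported in $\{\psi\ge\frac12\}$. Divide the outer part by $\psi_0$. For the inner part, use the formula $\tilde u(x)=\sum_ix_i\int_0^1\partial_i\tilde u(tx)\,dt$ for $\tilde u=u-u(0)\psi$, and divide by $\psi$. Let $g_i$ interpolate $u_i$ at the other $k-1$ points, by induction. Then $g=u(0)\psi+\sum_i\psi_ig_i$ has the required properties.

\emph{Step 3: conclusion.} Apply Step~2 with $k=n$ to $u=e^{-i\zeta_0\cdot x}h$. On the support of $\nu$ we get $h(x)=\int_{\mathsf B}\widehat g(\zeta-\zeta_0)e^{i\zeta\cdot x}d\zeta$, with $\|\widehat g\|_{L^2}\lesssim\|h\|_{C^n}$. By the Cauchy--Schwarz inequality and Step~1,
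\[
|\nu(h)|^2\lesssim\|h\|_{C^n}^2\int_{\mathsf B}|\nu(e^{i\zeta\cdot})|^2d\zeta\lesssim\|h\|_{C^n}^2\int|\nu(e^{i\zeta\cdot})|^2\mu(d\zeta)=\|h\|_{C^n}^2\|\nu(\Psi)\|_2^2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{LOTT24}
\small
\bibitem[BHZ19]{BHZ} Y.~Bruned, M.~Hairer and L.~Zambotti. Algebraic renormalisation of regularity structures. \emph{Invent. Math.} 215 (2019).
\bibitem[Bru18]{Br} Y.~Bruned. Recursive formulae in regularity structures. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 6 (2018).
\bibitem[CH16]{CH} A.~Chandra and M.~Hairer. An analytic BPHZ theorem for regularity structures. arXiv:1612.08138.
\bibitem[CNN20]{CNN} S.~Campese, I.~Nourdin and D.~Nualart. Continuous Breuer--Major theorem: tightness and nonstationarity. \emph{Ann. Probab.} 48 (2020).
\bibitem[Duc21]{Du} P.~Duch. Flow equation approach to singular stochastic PDEs. arXiv:2109.11380.
\bibitem[FG19]{FG} M.~Furlan and M.~Gubinelli. Weak universality for a class of 3d stochastic reaction--diffusion models. \emph{Probab. Theory Related Fields} 173 (2019).
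\bibitem[GS24]{GS} L.~Gass and M.~Stecconi. The number of critical points of a Gaussian field: finiteness of moments. \emph{Probab. Theory Related Fields} 190 (2024).
\bibitem[Hai14]{Ha} M.~Hairer. A theory of regularity structures. \emph{Invent. Math.} 198 (2014).
\bibitem[HQ18]{HQ} M.~Hairer and J.~Quastel. A class of growth models rescaling to KPZ. \emph{Forum Math. Pi} 6 (2018).
\bibitem[HS24]{HS} M.~Hairer and R.~Steele. The BPHZ theorem for regularity structures via the spectral gap inequality. \emph{Arch. Ration. Mech. Anal.} 248 (2024).
\bibitem[HX19]{HX} M.~Hairer and W.~Xu. Large scale limit of interface fluctuation models. \emph{Ann. Probab.} 47 (2019).
\bibitem[Kup16]{Ku} A.~Kupiainen. Renormalization group and stochastic PDEs. \emph{Ann. Henri Poincar\'e} 17 (2016).
\bibitem[KWX24]{KWX} F.~Kong, H.~Wang and W.~Xu. Hairer--Quastel universality for KPZ -- polynomial smoothing mechanisms, general nonlinearities and Poisson noise. arXiv:2403.06191.
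\bibitem[KZ22]{KZ} F.~Kong and W.~Zhao. A frequency-independent bound on trigonometric polynomials of Gaussians and applications. arXiv:2208.05200; \emph{J. Funct. Anal.}, doi:10.1016/j.jfa.2024.110705.
\bibitem[LOTT24]{LOTT} P.~Linares, F.~Otto, M.~Tempelmayr and P.~Tsatsoulis. A diagram-free approach to the stochastic estimates in regularity structures. \emph{Invent. Math.} 237 (2024).
\bibitem[NN20]{NN} I.~Nourdin and D.~Nualart. The functional Breuer--Major theorem. \emph{Probab. Theory Related Fields} 176 (2020).
\bibitem[Nua06]{Nu} D.~Nualart. \emph{The Malliavin Calculus and Related Topics}. Second edition, Springer, 2006.
\bibitem[Pis86]{Pi} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986.
\bibitem[Xu18]{Xu} W.~Xu. Sharp convergence of nonlinear functionals of a class of Gaussian random fields. \emph{Commun. Math. Stat.} 6 (2018); arXiv:1810.03850.
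\end{thebibliography}

\end{document}
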